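# Recovering a context tree from a noisy sample at every unknown noise level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet, Galves and Leonardi showed that the context tree of a binary chain can be recovered from a noisy sample if the flip probability is small enough. We remove the smallness assumption, without assuming that the noise level is known. At every noise level below the trivial limit, we recover all finite trees on two or three letters. On any finite alphabet, we recover every truncation of every finite or infinite tree, for almost all transition probabilities. Explicit examples show that the first result fails on four or more letters, and that "almost all" cannot be dropped from the second, even on two letters. We also sharpen their perturbation bound.

## 1. Setting and results

### 1.1 Setting

Let $A$ be an alphabet of size $q\ge2$. For a stationary process $X$ with law $\mu$, write $\mu(w)$ for the probability of a word $w$, and $p(a|w)=\mu(wa)/\mu(w)$. Call $w$ **sufficient** if

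$$\mu(uwa)\,\mu(w)=\mu(uw)\,\mu(wa)\qquad\text{for all words }u\text{ and all }a\in A. \tag{1}$$

If $w$ is sufficient, so is every $uw$. The process has *order at most $r$* if all words of length $r$ are sufficient.

A **context** is a sufficient word with no sufficient proper suffix. The contexts form the **context tree** $T$. Its truncation $T|_K$ consists of the words of length at most $K$ that have no sufficient proper suffix and are either sufficient or of length $K$.

We call $X$ a **variable-length chain** if every word is a suffix of a sufficient word, and the transition kernel $g(a|x)$ given the infinite past $x$ satisfies

$$\alpha:=\inf g>0,\qquad \beta:=\sum_{k\ge0}\beta_k<\infty .$$

Here $1+\beta_k$ is the supremum of $g(a|x)/g(a|y)$ over letters $a$ and pasts $x,y$ that agree in their last $k$ symbols. These are the assumptions of [6]. Put $\beta^*=\prod_{k\ge 0}(1+\beta_k)$. The contexts of such a chain are the leaves of a full $q$-ary tree. In particular, if $T$ is finite, the order of $X$ is less than $|T|$.

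We observe a process $Z$. Independently at each time, $Z_t=X_t$ with probability $\theta$, and otherwise $Z_t$ is a uniform letter. The channel matrix is

$$S_\theta(a,b)=\theta\,\mathbf 1\{a=b\}+(1-\theta)/q .$$

We let it act on each coordinate, so $Z$ has law $\nu=S_\theta\mu$. The formula makes sense for every real $\theta$, and $S_\theta S_{\theta'}=S_{\theta\theta'}$. For $q=2$ the flip probability is $\epsilon=(1-\theta)/2$.

We allow every $\theta\in(0,1]$, which for $q=2$ means every $\epsilon<1/2$. This is the full range. At $\epsilon=1/2$ the output is independent of $X$, and the pairs $(X,\epsilon)$ and $(1-X,1-\epsilon)$ give the same output law.

Fix $a_0\in A$. A variable-length chain is **generic** if its *free parameters* $p(a|s)$, for $s\in T$ and $a\neq a_0$, are algebraically independent over $\mathbb Q$. This holds almost surely when the parameters are drawn from any law whose finite-dimensional marginals have densities. For example, take any variable-length chain and perturb each probability vector $p(\cdot|s)$ independently, uniformly in a ball of radius $c2^{-|s|}$, where $0<c<\alpha$. The result is almost surely a generic chain with the same tree.

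### 1.2 Earlier work

For $q=2$, Collet, Galves and Leonardi [6, Theorem 1] proved

$$\sup_{w,a}|\nu(a|w)-p(a|w)|\le C\epsilon,\qquad C=1+4\beta\beta^*/\alpha, \tag{2}$$

where $\nu(a|w)=\nu(wa)/\nu(w)$. Their main result [6, Theorem 2] recovers $T|_K$ with exponentially small error probability, provided that

$$\epsilon<D_d/(4C). \tag{3}$$

Here $d$ is a sufficiently large depth, and $D_d$ is the smallest gap between the transition law of a context of length at most $d$ and that of its parent. For an infinite tree $D_d\to0$, so no fixed $\epsilon>0$ satisfies (3) for all $K$.

Garcia and Moreira [9] proved analogous small-noise theorems for other contamination models. Collet and Galves [5] extended the perturbation bound to dependent noise.

The results I know of beyond small noise need other hypotheses.

- Angluin and Csűrös [2] learn finite variable-memory chains when the noise is known or well estimated.
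- Dumont [8] estimates finite hidden trees, assuming that mixtures of the emission laws are identifiable (his condition (A3)). This fails for $S_\theta$ with $\theta$ unknown.
- Duarte, Ndreca and Prates [7] propose an EM and bootstrap procedure for unknown noise. Their key Proposition 4.1.1 takes a strongly consistent estimator of the hidden transition matrix as a hypothesis.
- Identifiability theorems for hidden Markov models assume generic emission laws [1] or linearly independent ones [10]. Neither assumption holds for a higher-order chain written as a chain of blocks, because blocks with the same last letter have the same emission law.

Related questions have been studied for causal states [11] and for tree-structured Markov random fields [12].

### 1.3 New results

Fix $K\ge1$, an integer $L\ge 2Kq^{2K}$, and a closed interval $\Theta\subset[0,1]$ containing $\theta$. The choice $\Theta=[0,1]$ means that nothing is known about the noise. Section 4 defines two estimators from $Z_1,\dots,Z_n$, a block length $d$ and a threshold $\delta$. The first, $\widehat T_n$, also uses $K,L,\Theta$. The second, $\widetilde T_n$, uses nothing else.

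**Theorem 1 (recovery).** *Let $X$ be a variable-length chain and let $\theta\in(0,1]$ be arbitrary. Assume one of the following:*

- *(a) $q\le3$ and $X$ has order at most $L$;*
- *(b) $X$ is generic, with $q$ arbitrary and $T$ finite or infinite;*
- *(c) $\Theta=[\theta_-,\theta_+]$ with $\theta_+\le(1+\eta)\theta_-$, for a constant $\eta=\eta(\mu,L)>0$.*

*Then there are $d_0$ and $\delta_0>0$ such that, for all $d\ge d_0$, $0<\delta\le\delta_0$ and $n\ge2d$,*

$$\mathbb P(\widehat T_n\ne T|_K)\le 2q^d\exp\Big(-\frac{n\delta^2}{2d^2q^{2d}(\beta^*)^2}\Big). \tag{4}$$

*If $T$ is finite, and either $q\le3$ or $X$ is generic, the same conclusion holds for $\mathbb P(\widetilde T_n\neq T)$. No bound on the order is needed.*

The constants $d_0,\delta_0$ depend on the process and are not explicit, but they need not be known. With $d=\lceil\sqrt{\log n}\,\rceil$ and $\delta=1/\log n$, the error probability is at most $\exp(-n^{1-o(1)})$. By Borel–Cantelli, the estimators are then almost surely correct for all large $n$. No claim of computational efficiency is made.

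Cases (a) and (b) remove condition (3) entirely. In case (b), every truncation of an infinite tree is recovered at one fixed, unknown noise level. Case (c) is the easy case. It shows that the same estimator also handles arbitrary parameters when the noise is known to be small enough ($\theta_+=1$) or is approximately known.

The core of the proof is an identifiability theorem.

**Theorem 2 (identifiability).** *Let $\mu,\mu'$ be stationary laws with $\mu$ not i.i.d. Suppose $S_\theta\mu=S_{\theta'}\mu'$, where $\theta\in(0,1]$ and $\theta'\in[0,1]$. Then $\theta'=\theta$ and $\mu'=\mu$ in each of these cases:*

- *(i) $\mu$ and $\mu'$ have finite order, and either $q\le3$ or $\mu$ is generic;*
- *(ii) $\mu$ is generic with tree $T$, some word of length $k$ is sufficient for $\mu'$, and $|T|>2(k+1)q^{2k+2}$.*

For $q\le 3$, part (i) needs neither positivity nor ergodicity. Part (ii) implies that any amount of noise destroys all the contexts of a generic infinite tree.

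**Theorem 3 (sharpness).** *In each of the following cases there is a variable-length chain $\mu$ such that $S_\theta\mu$ is again a variable-length chain, with a different truncated tree $T|_2$:*

- *(i) $q\ge4$ and $0<\theta<1$, with both chains of order at most $4$;*
- *(ii) $q=2$ and $0<\epsilon\le1/50$, with both chains satisfying $\alpha\ge1/5$ and $\beta_k\le3\cdot2^{-k}$.*

The pairs $(\mu,\theta\theta'')$ and $(S_\theta\mu,\theta'')$ produce the same observations for every $\theta''\in(0,1]$. So when the noise is unknown, no estimator is consistent for all finite trees on $q\ge4$ letters, or for all binary variable-length chains.

Finally, we sharpen (2). Put $B_j=\prod_{i<j}(1+\beta_i)$ and $b_j=\beta_j/(2+\beta_j)$.

**Theorem 4 (perturbation bound).** *Let $q=2$, and let $X$ be stationary with a kernel satisfying $\alpha>0$. No summability is assumed. For every $J\ge0$,*

$$\sup_{w,a}|\nu(a|w)-p(a|w)|\le\epsilon\Big(1-2\alpha+\frac{1-\alpha}{\alpha}\sum_{j<J}b_jB_j\Big)+b_J. \tag{5}$$

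*Hence the left side tends to $0$ with $\epsilon$ whenever $\beta_k\to0$. If $\beta<\infty$, then (2) holds with $C=1+(\beta^*-1)/(2\alpha)$. For symmetric first-order chains, (5) with $J=1$ is an equality up to $O(\epsilon^2)$.*

Since $\beta^*-1\le\beta\beta^*$, the second term of this $C$ is at most one eighth of the one in (2).

## 2. Chains of finite order

**Proposition 5.** *Let $0<\theta<1$, and let $X$ be stationary and not i.i.d. If $X$ and $Z$ both have finite order, then $q\ge4$ and neither process is generic.*

Thus a dependent binary or ternary Markov chain of any finite order is never of finite order after noise is added.

The idea is to condition on $Z$ to the left of one site and on $X$ to its right. Both Markov properties then apply at that site. For $q=2$, Step 3 below is the classical "weak transitivity" of conditional independence given a binary variable.

*Proof.* Let $r$ and $s$ be the exact orders of $X$ and $Z$. Then $r\ge1$. Also $s\geq1$, because $S_{1/\theta}$ maps product laws to products. By minimality of $r$ and $s$ we can choose:

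- $u\in A^{r-1}$ such that the laws $p(\cdot|au)$, over letters $a$ with $\mu(au)>0$, are not all equal;
- $v\in A^{s-1}$ such that $Z_{-s}$ and $Z_0$ are dependent given $Z_{-s+1}^{-1}=v$.

All entries of $S_\theta$ are positive, so every $Z$-word has positive probability, even conditionally on $X$. Define

$$Q=\mathbb P(\,\cdot\mid Z_{-s+1}^{-1}=v,\ X_1^{r-1}=u),\qquad U=Z_{-s},\qquad V=X_r .$$

Let $\pi$ be the law of $X_0$ under $Q$. Its support is $\{a:\mu(au)>0\}$.

*Step 1: conditioning on $Z_0$.* Let $\rho_b(c)=\nu(cvb)/\nu(vb)$. Since $Z$ has order $s$, for all $y\in A^r$,

$$\mathbb P(Z_{-s}^0=cvb,\ Z_1^r=y)=\rho_b(c)\,\mathbb P(Z_{-s+1}^0=vb,\ Z_1^r=y). \tag{6}$$

For any event $E$ determined by $(Z_t)_{t\le0}$, we have

$$\mathbb P(E,\ Z_1^r=y)=\sum_x\mathbb P(E,\ X_1^r=x)\,S_\theta^{\otimes r}(x,y).$$

The matrix $S_\theta^{\otimes r}$ is invertible. Hence (6) also holds with $X_1^r$ in place of $Z_1^r$.

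It follows that, under $Q$, the variables $U$ and $V$ are independent given $Z_0$, and $Q(U=c\mid Z_0=b)=\rho_b(c)$. By the choice of $v$, the laws $\rho_b$ are not all equal. So $U$ and $Z_0$ are dependent under $Q$.

*Step 2: conditioning on $X_0$.* Given $X_0^{r-1}$, the symbol $X_r$ is independent of the earlier symbols and of the noise. Also, $Z_0$ is a function of $X_0$ and its own noise. Hence, under $Q$ and given $X_0=a$, the variables $U,V,Z_0$ are independent, $V$ has law $p(\cdot|au)$, and $Z_0$ has law $S_\theta(a,\cdot)$.

For letters $c,e$, and $a$ in the support of $\pi$, put

$$f_c(a)=Q(U=c\mid X_0=a)-Q(U=c),\qquad h_e(a)=p(e|au)-Q(V=e).$$

Set both functions to $0$ off the support. Let

$$F=\{a:f_c(a)\ne0\text{ for some }c\},\qquad H=\{a:h_e(a)\neq0\text{ for some }e\}.$$

The set $H$ is nonempty by the choice of $u$. The set $F$ is nonempty, since otherwise $U$ would be independent of $Z_0$ under $Q$. Every $f_c$ and $h_e$ has $\pi$-mean zero, so $|F|\ge2$ and $|H|\ge2$.

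*Step 3: $F$ and $H$ are disjoint.* Fix $c,e$, and write $f=f_c$, $h=h_e$, $\kappa=(1-\theta)/q$ and $\gamma=\sum_a\pi(a)f(a)h(a)$. We have

$$Q(X_0=a,\ Z_0=b)=\pi(a)\big(\theta\mathbf 1\{a=b\}+\kappa\big). \tag{7}$$

By Step 2, the covariance of $f(X_0)$ and $h(X_0)$ given $Z_0=b$ equals that of $\mathbf 1\{U=c\}$ and $\mathbf 1\{V=e\}$. By Step 1 it is zero. With (7), this says

$$\big(\theta\pi(b)+\kappa\big)\big(\theta\pi(b)f(b)h(b)+\kappa\gamma\big)=\theta^2\pi(b)^2f(b)h(b).$$

Expanding and dividing by $\kappa$ gives

$$\theta\pi(b)f(b)h(b)+\big(\theta\pi(b)+\kappa\big)\gamma=0 .$$

Summing over $b$ gives $(\theta+1)\gamma=0$. Hence $\pi(b)f(b)h(b)=0$ for every $b$. So $F\cap H=\emptyset$, and $q\ge4$.

*Step 4: neither process is generic.* Take distinct $a,a'\in F$. They lie outside $H$, so $p(\cdot|au)=p(\cdot|a'u)$. The words $au$ and $a'u$ are distinct contexts of $X$, so $X$ is not generic.

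Take distinct $b,b'\in H$. They lie outside $F$, so (7) gives $\mathbb E_Q[f_c(X_0)\mid Z_0=b]=0$ for all $c$, and likewise for $b'$. Thus $\rho_b(c)=Q(U=c)=\rho_{b'}(c)$. This means that $\nu(b|cv)/\nu(b'|cv)$ does not depend on $c$. The words $cv$ are contexts of $Z$, so this is a nontrivial algebraic relation among the free parameters of $Z$. ∎

*Proof of Theorem 2(i).* In both parts of Theorem 2, the law $S_\theta\mu$ is not i.i.d. Therefore

$$\theta'>0,\qquad \mu'=S_{\theta/\theta'}\mu,\qquad \mu'\text{ is not i.i.d.} \tag{8}$$

If $\theta\neq\theta'$, one of $\mu,\mu'$ is the image of the other under a channel with parameter in $(0,1)$. This contradicts Proposition 5. ∎

## 3. Large and infinite trees

**Lemma 6.** *Let $\mu$ be generic with $|T|>2(k+1)q^{2k+2}$. Let $t_1,\dots,t_k:A\to\mathbb R$ vanish nowhere, and let $t_{k+1}:A\to\mathbb R$ not vanish identically. Then there is a word $u$ with*

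$$R(u):=\sum_{v\in A^{k+1}}\mu(uv)\prod_{i=1}^{k+1}t_i(v_i)\ne0 .$$

*Proof.* Suppose $R\equiv0$. If $t_{k+1}$ is constant and $k\ge1$, we sum out $v_{k+1}$ and replace $k$ by $k-1$. If $k=0$ and $t_1$ is constant, then $R(u)\neq0$. So we may assume that $t_{k+1}(a_1)\ne t_{k+1}(a_0)$ for some letter $a_1$.

*Step 1: few contexts are periodic.* Say that $y$ has period $j$ if $y_i=y_{i+j}$ whenever both are defined. Call a context *good* if it has the form $yz$, where $|z|=k$, $|y|\ge k$, and $y$ has no period in $\{1,\dots,k\}$.

Fewer than $q^{2k}$ contexts have length less than $2k$. Consider two contexts of length at least $2k$ that have the same last $2k$ letters, and whose parts $y$ have the same period $j\le k$. One is a suffix of the other, so they are equal. Hence at most $(k+1)q^{2k}$ contexts are not good, and more than $(k+1)q^{k+2}$ are good.

*Step 2: each good context gives an equation.* Let $s=yz$ be good. There is a word $u$ ending in $y$ such that $uv$ is sufficient for all $v$ with $|v|\le k$. To find it, start from $y$ and extend to the left once for each such $v$. Each extension preserves the sufficiency already obtained.

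Let $c(v)$ be the context that is a suffix of $uv$. Dividing $R(u)=0$ by $\mu(u)>0$ gives

$$\sum_{v\in A^{k+1}}\ \prod_{i=1}^{k+1}t_i(v_i)\,p\big(v_i\mid c(v_1^{i-1})\big)=0. \tag{9}$$

Fewer than $q^{k+1}$ contexts occur in (9).

We claim that $c(v)=s$ if and only if $v=z$. This is clear when $|v|=k$. Suppose $|v|=k-j$ with $1\le j\le k$, and $uv$ ends in $yz$. Then $y$ occurs both at the end of $u$ and $j$ places earlier. So $y$ has period $j$, which is excluded.

Therefore (9) has the form

$$P_1\sum_a t_{k+1}(a)\,p(a|s)+P_0=0,$$

where $P_0,P_1$ are integer polynomials in the values $t_i(a)$ and the free parameters of contexts other than $s$. Moreover,

$$P_1=\prod_{i\le k}t_i(z_i)\,p\big(z_i\mid c(z_1^{i-1})\big)\ne0.$$

Substitute $p(a_0|s)=1-\sum_{a\ne a_0}p(a|s)$. The coefficient of $p(a_1|s)$ becomes $P_1\,(t_{k+1}(a_1)-t_{k+1}(a_0))\neq0$. So $p(a_1|s)$ lies in the field generated by the values $t_i(a)$ and the other free parameters of the contexts occurring in (9).

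*Step 3: there are too many equations.* There are $N=q(k+1)$ values $t_i(a)$, and more than $Nq^{k+1}$ good contexts. So we can choose good contexts $s_1,\dots,s_{N+1}$ successively, with $s_j$ occurring in none of the equations (9) attached to $s_1,\dots,s_{j-1}$.

Let $M$ be the total number of free parameters of the contexts occurring in these $N+1$ equations. Let $\mathbb F$ be the field generated by the $N$ values $t_i(a)$ and the $M-N-1$ of these parameters other than $p(a_1|s_1),\dots,p(a_1|s_{N+1})$.

The $j$-th equation involves no $s_l$ with $l>j$. By induction on $j$, every $p(a_1|s_j)$ lies in $\mathbb F$. Thus a field generated over $\mathbb Q$ by $M-1$ numbers contains $M$ algebraically independent numbers, which is impossible. ∎

*Proof of Theorem 2(ii).* By (8), $\mu'=S_\lambda\mu$ with $\lambda=\theta/\theta'>0$. Suppose $\lambda\ne1$. Then no entry of $S_\lambda$ is zero.

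Let $w\in A^k$ be sufficient for $\mu'$. There is a nonzero function $\psi$ on $A$ such that

$$\sum_a\psi(a)\,\mu'(uwa)=0\qquad\text{for all }u.$$

Indeed, take $\psi(a)=\mathbf 1\{a=a_0\}-\mu'(wa_0)/\mu'(w)$ if $\mu'(w)>0$, and $\psi=1$ otherwise.

Put $t_i=S_\lambda(\cdot,w_i)$ for $i\le k$, and $t_{k+1}=S_\lambda\psi\neq0$. The last display becomes

$$\sum_{u'\in A^{|u|}}R(u')\,S_\lambda^{\otimes|u|}(u',u)=0\qquad\text{for all }u.$$

Since $S_\lambda$ is invertible, $R\equiv0$. This contradicts Lemma 6. ∎

## 4. The estimators and the proof of Theorem 1

### 4.1 Definition

For a set $W$ of words, let $\mathcal H(W)$ be the set of laws $S_{\theta'}\mu'$ such that $\theta'\in\Theta$, $\mu'$ is stationary, and every word of $W$ is sufficient for $\mu'$.

Its finite-dimensional version $\mathcal H_d(W)$ consists of the vectors $S_{\theta'}m$, where $\theta'\in\Theta$ and $m$ is a probability vector on $A^d$ such that:

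- its marginals on the first and the last $d-1$ coordinates agree;
- it satisfies the equations (1) with $w\in W$ and $|uwa|\le d$.

This set is compact, and it contains the uniform vector.

Let $\hat\nu_d$ be the empirical distribution of the $n-d+1$ blocks of length $d$ in the sample. **Accept** $W$ if the $\ell^1$ distance from $\hat\nu_d$ to $\mathcal H_d(W)$ is at most $\delta$. For each word $w$ with $|w|<K$, apply the following rule.

- If $A^L$ is accepted, declare $w$ sufficient exactly when $A^L\cup\{w\}$ is accepted.
- Otherwise, declare $w$ sufficient exactly when $\{w\}$ is accepted.

Build $\widehat T_n$ from these declarations as in the definition of $T|_K$.

For $\widetilde T_n$, take $\Theta=[0,1]$. Let $\hat r$ be the least $r\in\{0,\dots,d\}$ such that $A^r$ is accepted, with $\hat r=d$ if there is none. Then apply the same rule with $K=L=\hat r$.

### 4.2 The rule is correct if the tests are

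Suppose that each tested set $W$ is accepted exactly when $\nu\in\mathcal H(W)$. If $X$ is i.i.d., every set is accepted and both estimators are correct. Assume from now on that $X$ is not i.i.d.

*Cases (a) and (b), with $\nu\in\mathcal H(A^L)$.* Every representation $\nu=S_{\theta'}\mu'$ with $\mu'$ of order at most $L$ has $\mu'=\mu$. This follows from Theorem 2(i) if $T$ is finite, and from Theorem 2(ii) if $T$ is infinite. Hence $\nu\in\mathcal H(A^L\cup\{w\})$ exactly when $w$ is sufficient for $\mu$.

*Cases (a) and (b), with $\nu\notin\mathcal H(A^L)$.* The order of $X$ exceeds $L$. So we are in case (b), and $|T|>L\ge2Kq^{2K}$. For $|w|<K$, Theorem 2(ii) shows that $\nu\in\mathcal H(\{w\})$ exactly when $w$ is sufficient for $\mu$.

*Case (c).* For each word of length at most $L$ that is not sufficient for $\mu$, fix one equation (1) that fails. By continuity, there is $\eta>0$ such that these finitely many equations also fail for $S_\lambda\mu$ whenever $(1+\eta)^{-1}\le\lambda\le1+\eta$. Every representation of $\nu$ with $\theta'\in\Theta$ has $\mu'=S_\lambda\mu$ for such a $\lambda$. So, for each tested $W$, we have $\nu\in\mathcal H(W)$ exactly when all words of $W$ are sufficient for $\mu$. Both branches of the rule are therefore correct.

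*The estimator $\widetilde T_n$.* By Theorem 2(i), $\nu\in\mathcal H(A^r)$ exactly when $X$ has order at most $r$. So $\hat r$ is the true order, provided $d$ is at least that order. The argument above for $\nu\in\mathcal H(A^L)$ did not use the lower bound on $L$, and it gives $\widetilde T_n=T$.

In every case, it suffices that the tests are correct on a fixed finite family $\mathcal W$ of sets.

### 4.3 The tests are correct if $\hat\nu_d$ is accurate

Let $\nu_d$ be the marginal of $\nu$ on $A^d$, and let $\Delta_d(W)$ be its $\ell^1$ distance to $\mathcal H_d(W)$. Marginalisation maps $\mathcal H_{d+1}(W)$ into $\mathcal H_d(W)$ and does not increase distances. So $\Delta_d(W)$ is nondecreasing in $d$.

If $\nu\in\mathcal H(W)$, then $\Delta_d(W)=0$ for all $d$. Conversely, suppose $\Delta_d(W)=0$ for all $d$, with witnesses $(\theta_d,m_d)$. Along a diagonal subsequence, $\theta_d$ and all word probabilities under $m_d$ converge. The limit is a pair $(\theta',\mu')$ showing that $\nu\in\mathcal H(W)$.

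Hence there are $d_0$ and $\delta_0>0$ such that $\Delta_d(W)>2\delta_0$ for all $d\ge d_0$ and all $W\in\mathcal W$ with $\nu\notin\mathcal H(W)$. For $\widetilde T_n$, we also take $d_0$ to be at least the order of $X$. If $d\geq d_0$ and $\delta\le\delta_0$, all tests in $\mathcal W$ are correct on the event $\|\hat\nu_d-\nu_d\|_1\le\delta$.

### 4.4 Concentration

It remains to bound the probability of the complementary event. We use a standard coupling argument; compare [3, 4].

Run the chain from two arbitrary pasts, using a maximal coupling at each step and the same noise for both copies. If the histories agree in their last $j$ symbols, the next symbols agree with probability at least $1/(1+\beta_j)$. So at the start, and after each disagreement, the probability of no further disagreement is at least $1/\beta^*$. The expected number of disagreements is therefore at most $\beta^*-1$. The noisy copies can differ only where the hidden copies do.

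Fix $u\in A^d$, and let $N_u$ count its occurrences in $Z_1^n$. Changing one $Z_t$ changes $N_u$ by at most $d$. Let $\mathcal F_t$ be generated by the chain and the noise up to time $t$.

By the coupling, conditionally on $\mathcal F_{t-1}$, the variable $\mathbb E[N_u\mid\mathcal F_t]$ lies in an interval of length $d\beta^*$. The variable $\mathbb E[N_u\mid\mathcal F_0]$ also lies in an interval of that length. The Azuma–Hoeffding inequality, with $n+1$ increments, gives

$$\mathbb P(|N_u-\mathbb EN_u|\ge x)\le2\exp\Big(-\frac{2x^2}{(n+1)d^2(\beta^*)^2}\Big).$$

Take $x=\delta q^{-d}(n-d+1)$, use $n-d+1\ge(n+1)/2$, and sum over $u$. This bounds $\mathbb P(\|\hat\nu_d-\nu_d\|_1>\delta)$ by the right side of (4), and proves Theorem 1. ∎

## 5. Proof of Theorem 3

### (i) Four or more letters

Let $A=\{1,\dots,q\}$, $h=\mathbf 1_{\{1\}}-\mathbf 1_{\{2\}}$ and $f=\mathbf 1_{\{3\}}-\mathbf 1_{\{4\}}$. For $\varphi:A\to[0,\frac12]$, define

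$$V_i=h(x_i)\,h(x_{i+1})\,f(x_{i+2})\,\varphi(x_{i+3})\,f(x_{i+4}),\qquad \mu_\varphi(x_1^n)=q^{-n}\prod_{i=1}^{n-4}(1+V_i).$$

Since $h$ and $f$ have sum zero, these numbers are consistent under summing out $x_1$ or $x_n$. They define a stationary chain of order at most $4$, with positive transition probabilities $(1+V_1)/q$.

For $1\le j\le4$, the product $V_iV_{i+j}$ contains both $f$ and $h$ evaluated at one site. That site is $i+2$ for $j=1,2$, and $i+4$ for $j=3,4$. Since $fh=0$, we get $V_iV_{i+j}=0$.

So only terms with disjoint windows survive in the expansion of $\prod_i(1+V_i)$. On each such term the channel acts site by site:

$$1\mapsto1,\qquad h\mapsto\theta h,\qquad f\mapsto\theta f,\qquad \varphi\mapsto S_\theta\varphi .$$

Therefore $S_\theta\mu_\varphi=\mu_{\varphi'}$ with $\varphi'=\theta^4S_\theta\varphi$.

Take $\varphi=\frac12\mathbf 1_{\{1\}}$. Then $\mu_\varphi$ is not i.i.d., and the one-letter word $2$ is a context because $\varphi(2)=0$. On the other hand $\varphi'(2)>0$. Under $\mu_{\varphi'}$, the letter $3$ has probability $(1+\varphi'(2))/q$ after $1132$, and $(1-\varphi'(2))/q$ after $2132$. So $2$ is not sufficient for $\mu_{\varphi'}$. ∎

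### (ii) Infinite binary trees

For real numbers $a<\frac12<b$, let $(W_t)$ be the following stationary Markov chain on $\{a,b\}$. At each step it keeps its value with probability $\frac12$, and otherwise it is resampled from the law on $\{a,b\}$ with mean $\frac12$. For $w\in\{0,1\}^n$, put

$$\mu_{a,b}(w)=\mathbb E\prod_{i=1}^nW_i^{w_i}(1-W_i)^{1-w_i}.$$

These numbers are consistent under summing out the first or last letter. We allow $b>1$, and check positivity below.

Flip noise replaces $W_t$ by $\epsilon+\theta W_t$, which again has mean $\frac12$. With $\zeta=\epsilon/\theta\le1/48$, this gives

$$S_\theta\,\mu_{0,1+\zeta}=\mu_{\epsilon,1}.$$

Let $m(w)=\mu_{a,b}(w1)/\mu_{a,b}(w)$. For the empty word, $m=\frac12$. We have $\mathbb E[W_{t+1}\mid W_t]=\frac14+\frac12W_t$ and $W_t^2=(a+b)W_t-ab$. So, as long as the denominators are nonzero, $m(wi)=F_i(m(w))$, where

$$F_1(m)=\frac14+\frac{(a+b)m-ab}{2m},\qquad F_0(m)=\frac14+\frac{(1-a-b)m+ab}{2(1-m)}.$$

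In our two cases these maps are:

| law | $F_0(m)$ | $F_1(m)$ |
|---|---|---|
| $\mu_{0,1+\zeta}$ | $\frac14-\frac{\zeta m}{2(1-m)}$ | $\frac34+\frac\zeta2$ |
| $\mu_{\epsilon,1}$ | $\frac14+\frac\epsilon2$ | $\frac34-\frac{\epsilon(1-m)}{2m}$ |

All four maps send $[\frac15,\frac45]$ into itself and are $\frac12$-Lipschitz there. By induction, all word probabilities are positive, so both laws are stationary probability laws. By contraction, $m(w)$ converges as $w$ is extended to the left. The limiting kernels satisfy $\alpha\ge\frac15$ and $\beta_k\le3\cdot2^{-k}$.

For the first law, $F_1$ is constant, so every word $10^k$ is sufficient. The map $F_0$ is injective and $m(1)\neq m(10)$. Hence $m(10^k)\ne m(10^{k+1})$, and no word $0^k$ is sufficient. The tree is $\{10^k:k\ge0\}$.

In the same way, the second law has tree $\{01^k:k\ge0\}$. The truncations at level $2$ are $\{1,10,00\}$ and $\{0,01,11\}$. ∎

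## 6. Proof of Theorem 4

We use the interpolation of [6], with an exact formula for each step. Fix $a$ and $w=w_{-k}^{-1}$. For $0\le j\le k$, let

$$E_j=\{X_{-j}^{-1}=w_{-j}^{-1},\ Z_{-k}^{-j-1}=w_{-k}^{-j-1}\},\qquad m_j=\mathbb P(X_0=a\mid E_j).$$

Then $m_k=p(a|w)$, and

$$|\nu(a|w)-m_0|=\epsilon|1-2m_0|\le\epsilon(1-2\alpha).$$

Let $x\ge y$ be values of $g(a|\cdot)$ at two pasts that agree in their last $j$ symbols. Then $x-y\le\beta_jy$ and $x-y\le\beta_j(1-x)$. Adding these gives $x-y\le b_j$. In particular, $|m_J-m_k|\le b_J$ for $J\le k$.

For $j<k$, let $\lambda_j=\mathbb P(X_{-j-1}\ne w_{-j-1}\mid E_j)$. Once $X_{-j-1}$ is given, conditioning on $Z_{-j-1}$ has no effect on $X_0$. Hence

$$m_j=(1-\lambda_j)\,m_{j+1}+\lambda_j\,m_j',$$

where $m_j'$ and $m_{j+1}$ are both averages of $g(a|\cdot)$ over pasts ending in $w_{-j}^{-1}$. So $|m_j-m_{j+1}|\le\lambda_jb_j$.

To bound $\lambda_j$, condition on everything before time $-j-1$, and compare the two possible values of $X_{-j-1}$ within $E_j$. The noise contributes a ratio $\epsilon/(1-\epsilon)$. The symbol itself contributes at most $(1-\alpha)/\alpha$, and the following $j$ symbols contribute at most $B_j$. With $R_j=(1-\alpha)B_j/\alpha\ge1$, we obtain

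$$\lambda_j\le\frac{\epsilon R_j}{1-\epsilon+\epsilon R_j}\le\epsilon R_j .$$

Summing over $j<\min(J,k)$ proves (5).

If $\beta_k\to0$, let $\epsilon\to0$ and then $J\to\infty$ to get uniform convergence. If $\beta<\infty$, use $b_jB_j\le(B_{j+1}-B_j)/2$ and let $J\to\infty$ to get the stated constant.

Finally, consider the first-order chain that switches symbol with probability $\alpha\le\frac12$. Here $b_0=1-2\alpha$ and $b_1=0$, so the right side of (5) with $J=1$ is $\epsilon(1-2\alpha)/\alpha$. For $w=01$ and $a=1$,

$$\lambda_0=\epsilon\,\frac{1-\alpha}{\alpha}+O(\epsilon^2),\qquad m_0=1-\alpha-(1-2\alpha)\lambda_0,\qquad \nu(1|01)=m_0-\epsilon(2m_0-1).$$

Therefore $p(1|01)-\nu(1|01)=\epsilon(1-2\alpha)/\alpha+O(\epsilon^2)$. ∎

## References

1. E. S. Allman, C. Matias, J. A. Rhodes, *Identifiability of parameters in latent structure models with many observed variables*, Ann. Statist. 37 (2009); arXiv:0809.5032.
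2. D. Angluin, M. Csűrös, *Learning Markov chains with variable memory length from noisy output*, COLT 1997, 298–308.
3. X. Bressaud, R. Fernández, A. Galves, *Decay of correlations for non Hölderian dynamics. A coupling approach*, Electron. J. Probab. 4 (1999).
4. J.-R. Chazottes, S. Gallo, D. Takahashi, *Optimal Gaussian concentration bounds for stochastic chains of unbounded memory*, arXiv:2001.06633.
5. P. Collet, A. Galves, *Blurred stochastic chains*, arXiv:1611.00409.
6. P. Collet, A. Galves, F. Leonardi, *Random perturbations of stochastic chains with unbounded variable length memory*, arXiv:0707.2796. Journal version: Electron. J. Probab. 13 (2008), 1345–1361. Constants are quoted from the arXiv version.
7. D. Duarte, S. Ndreca, W. O. Prates, *Inference for stochastically contaminated variable length Markov chains*, arXiv:1702.06570.
8. T. Dumont, *Context tree estimation in variable length hidden Markov models*, arXiv:1109.0392.
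9. N. L. Garcia, L. Moreira, *Stochastically perturbed chains of variable memory*, arXiv:1305.5747.
10. E. Gassiat, A. Cleynen, S. Robin, *Finite state space non parametric hidden Markov models are in general identifiable*, arXiv:1306.4657.
11. G. E. Henter, W. B. Kleijn, *Picking up the pieces: causal states in noisy data, and how to recover them*, Pattern Recognition Letters 34 (2013), 587–594.
12. A. Katiyar, S. Basu, V. Shah, C. Caramanis, *Recoverability landscape of tree structured Markov random fields under symmetric noise*, arXiv:2102.08554.
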